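# An elementary proof that the Samuel slope is rational

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bravo, Encinas and Guillán-Rial proved that the Samuel slope of a non-regular, reduced, excellent, equidimensional, equicharacteristic local ring is rational. Benito, Bravo and Encinas removed the last two hypotheses. We give a short proof of both results. The point is that in any complete local ring the supremum defining the slope is attained. The slope is therefore a single value of the asymptotic Samuel function. We also prove the classical rationality of such values directly, without valuations or normalization. The argument determines exactly which Noetherian local rings have infinite slope.

## 1. Introduction

For a Noetherian local ring $(B,\mathfrak m)$ and $f\in B$, put
$$
\nu(f)=\sup\{n: f\in\mathfrak m^n\},\qquad
\bar\nu(f)=\lim_{n\to\infty}\frac{\nu(f^n)}{n}.
$$
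The function $\bar\nu$ is the *asymptotic Samuel function* [S].

Suppose that $B$ is not regular. Write $d=\dim B$ and $d+t=\dim_{B/\mathfrak m}\mathfrak m/\mathfrak m^2$, so that $t\ge1$. Call a $t$-tuple $\gamma=(\gamma_1,\dots,\gamma_t)$ of elements of $\mathfrak m$ *independent* if their classes in $\mathfrak m/\mathfrak m^2$ are linearly independent. Put $\bar\nu(\gamma)=\min_i\bar\nu(\gamma_i)$. The *Samuel slope*, introduced in [BBE1], is
$$
\operatorname{sl}(B)=\sup\{\bar\nu(\gamma):\gamma\text{ independent}\}\in[1,\infty].
$$
This is the definition by minimal generating sets in [BEG, §1], since the independent tuples are exactly the last $t$ members of the ordered minimal generating sets of $\mathfrak m$. Remark 1 recalls why it agrees with the definition by $\lambda_{\mathfrak m}$-sequences.

**Theorem.** *Let $B$ be a non-regular Noetherian local ring, with completion $\widehat B$.*

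1. *If $B$ is reduced and excellent, then $\operatorname{sl}(B)\in\mathbb Q$.*
2. *In general, $\operatorname{sl}(B)=\infty$ if and only if $(\widehat B)_{\rm red}$ is regular. Otherwise $\operatorname{sl}(B)$ is rational and is attained by an independent tuple in $B$.*

### Previous results

Part 1 was proved for equidimensional, equicharacteristic rings in [BEG, Theorem 4.5]. That proof constructs a reduction of $\mathfrak m$ with $d$ generators. It then uses Cohen's structure theory to obtain a finite-transversal extension $S\subset\widehat B$ with $S$ a power series ring. A translation lemma [BBE1, Lemma 8.9] shows that the slope can be approached by adding elements of $S$ to fixed generators. The proof separates integer from non-integer values, compares the order functions of $S$ and $\widehat B$, and shows that the translations converge.

The strongest previous results I know are [BBE2, Theorem 3.5 and Corollary 3.7]. They give part 1 as stated here, and the criterion for infinite slope when $B$ is excellent. That proof uses a reduction of $\mathfrak m$, a Cohen presentation, a generalized translation lemma, and a limit argument.

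Both papers take as known the description of $\bar\nu$ by Rees valuations. It implies the following classical fact, whose rationality assertion is due to Rees [R1] and Nagata [N].

**Lemma A.** *If $f$ is a non-nilpotent element of a Noetherian local ring, then $\bar\nu(f)\in\mathbb Q$.*

### What is new

The main contribution is the proof in §2. Like the earlier proofs, it takes a limit in the completion. It needs no reduction, structure theorem, projection or translation lemma, and no case distinction. The descending chain condition in $B/\mathfrak m^n$ replaces all of these. The device is the one in the proof of Chevalley's lemma [C], and we write it out in full. Part 2, which has no excellence hypothesis, comes from the same argument.

A reader who grants Lemma A, as the earlier papers do, needs only §2. In §3 we prove Lemma A as well, by an elementary argument with initial forms.

The whole proof thus uses only textbook facts from [AM]:

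- the Hilbert basis theorem, the Artin–Rees lemma and Krull's intersection theorem;
- the rings $B/\mathfrak m^n$ are Artinian;
- $\widehat B$ is a flat Noetherian local $B$-algebra of dimension $d$, with $\widehat B/\widehat{\mathfrak m}^n=B/\mathfrak m^n$ for all $n$.

## 2. Proof of the theorem

We first recall the formal properties of $\bar\nu$. Since $\nu(fg)\ge\nu(f)+\nu(g)$, the sequence $\nu(f^n)$ is superadditive. So the limit defining $\bar\nu(f)$ exists and equals $\sup_n\nu(f^n)/n$. Moreover,
$$
\begin{gathered}
\bar\nu(f)\ge\nu(f),\qquad \bar\nu(f^n)=n\bar\nu(f),\\
\bar\nu(fg)\ge\bar\nu(f)+\bar\nu(g),\qquad
\bar\nu(f+g)\ge\min\{\bar\nu(f),\bar\nu(g)\}.
\end{gathered}\tag{1}
$$
Only the last needs comment. If $r<\min\{\bar\nu(f),\bar\nu(g)\}$, there is a constant $C$ with $\nu(f^i),\nu(g^i)\ge ir-C$ for all $i\geq 0$. The binomial theorem then gives $\nu((f+g)^n)\ge nr-2C$.

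By (1), for each real $r>0$ the set $\{f:\bar\nu(f)\ge r\}$ is an ideal containing a power of $\mathfrak m$. In particular, it is $\mathfrak m$-adically closed.

**Lemma B.** *A complete non-regular Noetherian local ring $(A,\mathfrak m)$ has an independent tuple $\gamma$ with $\bar\nu(\gamma)=\operatorname{sl}(A)$. The value $\infty$ is allowed.*

*Proof.* Choose real numbers $0<r_1<r_2<\cdots$ tending to $\operatorname{sl}(A)$, and put $J_n=\{f:\bar\nu(f)\ge r_n\}$. For each fixed $i$, the descending chain $(J_n+\mathfrak m^{i+1})_n$ is constant from some index $n_i$ on, because $A/\mathfrak m^{i+1}$ is Artinian. Taking $n_1<n_2<\cdots$ and passing to this subsequence, we may assume that
$$
J_n\subset J_{n+1}+\mathfrak m^{n+1}\qquad\text{for all }n\ge1.\tag{2}
$$

Since $r_1<\operatorname{sl}(A)$, there is an independent tuple $\gamma^{(1)}$ with entries in $J_1$. By (2), we can successively choose tuples $\gamma^{(n+1)}$ with entries in $J_{n+1}$ such that
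$$
\gamma^{(n+1)}\equiv\gamma^{(n)}\pmod{\mathfrak m^{n+1}}.
$$
They converge to a tuple $\gamma$. It is independent because $\gamma\equiv\gamma^{(1)}\pmod{\mathfrak m^2}$. Its entries lie in every $J_n$, because these ideals are closed and decreasing. Hence $\bar\nu(\gamma)\ge\sup_n r_n=\operatorname{sl}(A)$. The reverse inequality holds by definition. ∎

*Proof of the Theorem.* The rings $B$ and $\widehat B$ have the same $d$ and $t$, and the functions $\nu,\bar\nu$ of $\widehat B$ extend those of $B$. Given an independent tuple $\gamma$ in $\widehat B$ and an integer $N\ge2$, choose a tuple $\gamma'$ in $B$ congruent to it modulo $\widehat{\mathfrak m}^N$. Then $\gamma'$ is independent, and (1) gives
$$
\min\{\bar\nu(\gamma'),N\}=\min\{\bar\nu(\gamma),N\}.\tag{3}
$$
Thus $\operatorname{sl}(B)=\operatorname{sl}(\widehat B)$. By Lemma B, there is an independent tuple $\gamma$ in $\widehat B$ with
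$$
\operatorname{sl}(B)=\min\{\bar\nu(\gamma_1),\dots,\bar\nu(\gamma_t)\}.\tag{4}
$$

*Part 1.* The ring $\widehat B$ is reduced. Indeed, $B$ embeds in the finite product of the residue fields $\kappa(\mathfrak p)$ of its minimal primes. By flatness, $\widehat B$ embeds in the product of the formal fibres $\widehat B\otimes_B\kappa(\mathfrak p)$, which are regular by the definition of excellence. The $\gamma_i$ are nonzero, so they are not nilpotent. By Lemma A, the number (4) is rational.

*Part 2.* By (4) and Lemma A, the slope is rational or infinite. It is infinite exactly when $\widehat B$ has an independent tuple of nilpotent elements. This says that the image of the nilradical in $\widehat{\mathfrak m}/\widehat{\mathfrak m}^2$ has dimension at least $t$. Equivalently, the $d$-dimensional ring $(\widehat B)_{\rm red}$ has embedding dimension at most $d$, that is, it is regular.

If the slope is finite, (3) with $N>\operatorname{sl}(B)$ gives a tuple in $B$ that attains it. ∎

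## 3. Proof of Lemma A

Let $(A,\mathfrak m)$ be a Noetherian local ring, let $f\in A$ be non-nilpotent, and put $\rho=\bar\nu(f)$. From §2 we use only (1).

Finiteness is a standard application of Artin–Rees. For rationality we borrow an idea from the theory of Gröbner fans [MR]: finitely many leading terms do not change under a small change of weight. I know of no earlier use of it for this lemma.

### The value $\rho$ is finite

Choose a prime $\mathfrak p$ not containing $f$. Passing to $A/\mathfrak p$ can only increase $\bar\nu(f)$, so for this step we may assume that $A$ is a domain. By Artin–Rees, there is an integer $C\ge0$ with
$$
\mathfrak m^{a+C}\cap fA\subset f\mathfrak m^a\qquad\text{for all }a\ge0.
$$
Cancelling $f$ gives $\nu(fg)\le\nu(g)+C$ for all $g$. Hence $\nu(f^n)\le nC$, and $\rho\le C$.

### The value $\rho$ is rational

Suppose that $\rho$ is irrational, so in particular $\rho>0$. For a real $r>0$ and $p=\sum a_iT^i\in A[T]$, put
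$$
w_r(p)=\min_i\{\nu(a_i)+ir\}.
$$
Then $w_r(p\pm q)\ge\min\{w_r(p),w_r(q)\}$ and $w_r(pq)\ge w_r(p)+w_r(q)$.

If $p\ne0$, then $w_\rho(p)$ is finite by Krull's intersection theorem. Since $\rho$ is irrational, exactly one term $cT^i$ of $p$ attains this minimum. Call it the *leading term* of $p$, and set
$$
\operatorname{in}(p)=c^*T^i\in G:=\operatorname{gr}_{\mathfrak m}(A)[T],
$$
where $c^*$ is the class of $c$ in $\mathfrak m^{\nu(c)}/\mathfrak m^{\nu(c)+1}$. The ring $G$ is Noetherian and bigraded, and $\operatorname{in}(p)$ has bidegree $(\nu(c),i)$.

Call $p$ a *relation* if $p(f)=0$. The elements $\operatorname{in}(p)$, for all nonzero relations $p$, generate an ideal of $G$. Choose finitely many nonzero relations $p_j$ such that the $\operatorname{in}(p_j)$ generate this ideal, and let $c_jT^{i_j}$ be their leading terms. Fix $r$ with $0<r<\rho$, so close to $\rho$ that
$$
w_r(p_j)=\nu(c_j)+i_jr\qquad\text{for all }j.\tag{5}
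$$
This is possible because only finitely many strict inequalities must be preserved.

Since $r<\bar\nu(f)$, there is an $n\ge1$ with $\nu(f^n)>nr$. So the set
$$
\mathcal R=\{p\in A[T]:\ p(f)=0,\ \ w_r(p-T^n)>nr\}
$$
contains $T^n-f^n$. In every $p\in\mathcal R$, the coefficient of $T^n$ lies in $1+\mathfrak m$, and therefore $w_\rho(p)\le n\rho$. Only finitely many elements of $\mathbb N+\mathbb N\rho$ are at most $n\rho$. We can thus **choose $p\in\mathcal R$ with $w_\rho(p)$ maximal**. Write $p=\sum a_kT^k$, and let $cT^i$ be its leading term.

We have $i\ne n$. Otherwise, since $a_n$ is a unit, the equation $p(f)=0$ and (1) would give
$$
n\rho=\bar\nu(a_nf^n)\ge\min_{k\ne n}\{\nu(a_k)+k\rho\}>n\rho .
$$
So $cT^i$ is a term of $p-T^n$, and hence
$$
\nu(c)+ir>nr.\tag{6}
$$

We now cancel this term. Express $\operatorname{in}(p)$ in terms of the $\operatorname{in}(p_j)$, and take the component of bidegree $(\nu(c),i)$. This gives elements $b_j\in A$, for some of the indices $j$ with $i_j\le i$, such that
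$$
\nu(b_j)+\nu(c_j)=\nu(c),\qquad \nu\Big(c-\sum_j b_jc_j\Big)>\nu(c).
$$
Put $q=\sum_j b_jT^{i-i_j}p_j$. This is a relation, and (5) and (6) give $w_r(q)\ge\nu(c)+ir>nr$. Hence $p-q\in\mathcal R$. On the other hand,
$$
p-q=(p-cT^i)+\Big(c-\sum_j b_jc_j\Big)T^i-\sum_j b_jT^{i-i_j}\,(p_j-c_jT^{i_j}),
$$
and every summand on the right has $w_\rho$ greater than $\nu(c)+i\rho=w_\rho(p)$. This contradicts the choice of $p$. ∎

## 4. Remarks

**1. The other definition of the slope.** In [BBE1, BEG] the slope is also described using the subspace $K=\ker\lambda_{\mathfrak m}\subset\mathfrak m/\mathfrak m^2$ of classes of elements with $\bar\nu>1$. These classes are nilpotent in $\operatorname{gr}_{\mathfrak m}(B)$, which has dimension $d$, so $\dim K\le t$. The slope is declared to be $1$ if $\dim K<t$. Otherwise it is the supremum of $\bar\nu(\gamma)$ over the tuples lifting a basis of $K$, called $\lambda_{\mathfrak m}$-sequences.

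By (1), an independent tuple has $\bar\nu(\gamma)>1$ exactly when its classes lie in $K$, and they then form a basis of $K$. Every other independent tuple has value $1$. So the two definitions agree.

**2. Non-reduced excellent rings.** If $B$ is excellent, the completion of $B_{\rm red}$ is reduced, as shown in §2, and so it equals $(\widehat B)_{\rm red}$. Part 2 then says that $\operatorname{sl}(B)=\infty$ if and only if $B_{\rm red}$ is regular. This recovers [BEG, Corollary 4.8] and [BBE2, Corollary 3.7].

**3. A stronger theorem that is not needed.** Rees [R2] proved that $\bar\nu\le\nu+C$ for some constant $C$ whenever $\widehat B$ is reduced. The entries of an independent tuple have $\nu=1$. So part 1 also follows from this bound, together with the bounded denominators supplied by Rees valuations. That route places the work in two substantial theorems. The proof above uses neither: once the supremum is attained, no statement uniform in $f$ is required.
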